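\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\m}{\mathcal}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\title{Robust Covariance Estimation in the Frobenius Norm:\\ Optimal Rates and Their Computational Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a covariance matrix $\Sigma$ in the Frobenius norm when an adversary may replace a fraction $\eps$ of the $n$ observations. For sub-Gaussian data we determine the minimax error, up to constants, for every prescribed bound on the spectrum of $\Sigma$. It is attained by an estimator that discards observations according to their pairwise inner products. The estimator needs time $n^{O(\log(1/\eps))}$ in general, and polynomial time when the stable rank of $\Sigma$ is at least a fixed power of $1/\eps$. We prove that no statistical query algorithm attains the minimax error with polynomially many queries in the whole range. For heavy-tailed data satisfying an $L_p$--$L_2$ norm equivalence with $p\ge4$, the same estimator attains the optimal contamination term $\eps^{1-2/p}\|\Sigma\|_F$ in polynomial time, with no condition on the dimension.
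\end{abstract}

\section{Introduction}

Let $Z_1,\dots,Z_n$ be independent copies of a random vector $Z\in\R^d$ with unknown mean $\mu$ and covariance matrix $\Sigma$. An adversary inspects the sample and replaces at most $\eps n$ of its points. We wish to recover $\Sigma$ in the Frobenius norm when (a) $Z$ is sub-Gaussian, or (b) $Z$ has only $p\ge4$ moments.

The study of such questions goes back to \citet{huber}. The first efficient estimators in high dimension \citep{lrv,dkklms} use exact information about the fourth moments of $Z$. Gaussian and elliptical models remain the best understood \citep{cgr,novikov,ojn}. For general sub-Gaussian data, \citet{mw} showed that a penalized Huber estimator satisfies, with high probability,
\begin{equation}\label{eq:mw}
\|\wh S-\Sigma\|_F^2\lesssim\inf_S\Big\{\|S-\Sigma\|_F^2+\|\Sigma\|^2\frac{\rk(\Sigma)+\log n}{n}\rank(S)\Big\}+\|\Sigma\|^2(\rk(\Sigma)+\log n)^2\eps^2,
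\end{equation}
where $\rk(\Sigma)=\tr(\Sigma)/\|\Sigma\|$ is the effective rank.

Later work by \citet{az} and \citet{or} found the optimal rates in the operator norm. In the Frobenius norm one can regard $ZZ^T$ as a vector and estimate its mean. Trimmed means \citep{lm,oor} then give an error of order $\tr(\Sigma)/\sqrt n+\eps^{1-2/p}\|\Sigma\|_F$. No efficient algorithm is known for any of these estimators. Efficient mean estimators \citep{dkp,dl} stop at $\sqrt\eps\,\|\Sigma\|_F$, and for general means there is evidence that this barrier is real \citep{hl}. Sum-of-squares methods \citep{kss,dhpta} reach $\eps^{1-2/p}$ for sub-Gaussian data, but they use $d^{O(p)}$ observations. Closest to our method are \citet{dhk}, who filter pairs of points with large inner products and obtain a relative operator norm error of order $(\eps\sqrt d+\sqrt{d/n})\log n$. \citet{dhptb} record the underlying certificate as folklore and develop stronger ones for the operator norm.

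We show that pairwise inner products give optimal results in the Frobenius norm. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Sigma$. For sub-Gaussian data, the minimax error at confidence level $1-e^{-t}$ turns out to be of order
\begin{equation}\label{eq:rate}
\m E(\Sigma):=\Big(\sum_j\lambda_j\min\Big\{\lambda_j,\frac{\tr\Sigma}{n}\Big\}\Big)^{1/2}+\|\Sigma\|_F\sqrt{\frac tn}+\eps\|\Sigma\|_F+\eps\log(1/\eps)\|\Sigma\|.
\end{equation}
This improves both the sampling term and the contamination term of \eqref{eq:mw}. Our estimator attains \eqref{eq:rate} in polynomial time if $\|\Sigma\|_F/\|\Sigma\|$ is at least a fixed power of $1/\eps$. In all other cases it attains \eqref{eq:rate} in quasi-polynomial time, and in polynomial time it loses at most a factor $\sqrt{\log(1/\eps)}$ in the third term. We prove that in the worst case this loss is unavoidable for statistical query algorithms, up to a factor $\log\log(1/\eps)$. For heavy-tailed data there is no such loss: the term $\eps^{1-2/p}\|\Sigma\|_F$ is reached in polynomial time for every $p\ge4$.

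Section \ref{sec:prelim} fixes the notation. Section \ref{sec:main} defines the estimator and states the upper and lower bounds for sub-Gaussian data. Section \ref{sec:heavy} treats heavy tails, and Section \ref{sec:alg} discusses computation and adaptation to $\eps$. The proofs are given in the supplementary material.

\section{Preliminaries}\label{sec:prelim}

We write $[N]=\{1,\dots,N\}$, $a\vee b=\max\{a,b\}$ and $a\wedge b=\min\{a,b\}$. The letters $C,c$ denote positive absolute constants that may change from line to line.

\subsection{Matrix algebra}

The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. For vectors, $\|\cdot\|$ is the Euclidean norm. Projectors are always orthogonal, and $P^\perp=I-P$. We assume that $\Sigma\ne0$, and $\sr(\Sigma)=\|\Sigma\|_F^2/\|\Sigma\|^2\le\rk(\Sigma)$ is its stable rank. The first term of \eqref{eq:rate} is denoted by $\m R_n(\Sigma)$. It is nondecreasing in each eigenvalue, and
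\begin{equation}\label{eq:R}
\m R_n^2(\Sigma)=\min_{0\le k\le d}\Big\{\sum_{j>k}\lambda_j^2+\frac{\tr\Sigma}{n}\sum_{j\le k}\lambda_j\Big\},\qquad
\|\Sigma\|_F^2\Big(1\wedge\frac{\rk(\Sigma)}n\Big)\le\m R_n^2(\Sigma)\le\frac{(\tr\Sigma)^2}{n}.
\end{equation}

\subsection{Sub-Gaussian distributions}

The vector $Z$ is $L$-sub-Gaussian if $\|\ip{Z-\mu}v\|_{\psi_2}\le L\|\ip{Z-\mu}v\|_{L_2}$ for all $v\in\R^d$. We let $\kappa_p$ be the smallest constant such that $\|\ip{Z-\mu}v\|_{L_p}\le\kappa_p\|\ip{Z-\mu}v\|_{L_2}$ for all $v$. For an $L$-sub-Gaussian vector, $\kappa_p\le CL\sqrt p$. We will use the following comparison theorem, applied in the original to the whitened vector.

\begin{proposition}[{\citealp[Theorem 1.1]{vh}}]\label{prop:vh}
Let $X$ be centered and $L$-sub-Gaussian with covariance matrix $\Sigma$, and let $g$ be standard Gaussian. Then $\E f(X)\le\E f(CL\Sigma^{1/2}g)$ for every convex $f:\R^d\to\R$.
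\end{proposition}

\section{Problem formulation and main results}\label{sec:main}

We observe $Y_1,\dots,Y_n$, where $Y_j=Z_j$ outside an unknown set $J$ with $|J|\le\eps n$. The set $J$ and the outliers may depend on the whole sample. To eliminate the mean, let $N=\lfloor n/2\rfloor$ and
\[
\wt Y_i=\frac{Y_{2i-1}-Y_{2i}}{\sqrt2},\qquad X_i=\frac{Z_{2i-1}-Z_{2i}}{\sqrt2},\qquad i\in[N].
\]
The $X_i$ are i.i.d.\ and centered, with covariance matrix $\Sigma$. Their constants $L$ and $\kappa_p$ are at most $\sqrt2$ times those of $Z$. We have $\wt Y_i=X_i$ for all but at most $|J|$ indices.

The effect of a set $S$ of observations on the sample covariance is governed by
\[
\Big\|\sum_{i\in S}\wt Y_i\wt Y_i^T\Big\|_F^2=\sum_{i\in S}\|\wt Y_i\|^4+\sum_{i\ne j\in S}\ip{\wt Y_i}{\wt Y_j}^2 .
\]
We will delete a few points so that the off-diagonal sum is small for all small sets $S$. The diagonal sum will be handled by a projection.

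Fix integers $2\le q\le m\le N/6$. Let $\m T$ be the set of positive semidefinite matrices $\Theta\in[0,1]^{N\times N}$ with $\tr\Theta\le m$ whose off-diagonal entries have the form
\begin{equation}\label{eq:T}
\Theta_{ij}=\frac{m(m-1)}{q(q-1)}\sum_{I\ni i,j}\pi_I ,
\end{equation}
where $\pi$ is a probability distribution on the $q$-element subsets $I\subseteq[N]$ with $\max_I\pi_I\le\binom mq^{-1}$. For $q=2$, condition \eqref{eq:T} says only that $\sum_{i\ne j}\Theta_{ij}=m(m-1)$. For a matrix $V$ with nonnegative entries, set
\[
\Phi(V)=\max_{\Theta\in\m T}\sum_{i\ne j}\Theta_{ij}V_{ij}.
\]
This is a convex relaxation of the densest $m$-subgraph problem. If $|S|=m$, then the uniform distribution on the $q$-subsets of $S$ shows that $\mathbf 1_S\mathbf 1_S^T\in\m T$. Hence
\begin{equation}\label{eq:relax}
\sum_{i\ne j\in S}V_{ij}\le\Phi(V)\quad\text{for }|S|\le m,\qquad\qquad\sum_{i,j}\Theta_{ij}\le m^2\quad\text{for }\Theta\in\m T.
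\end{equation}
The estimator is defined in three steps.
\begin{enumerate}
\item Find $\wh u$ that minimizes, up to a factor of 2, the convex function
\begin{equation}\label{eq:prog}
u\mapsto\Phi\Big(\big(\ip{\wt Y_i}{\wt Y_j}^2(1-u_i-u_j)_+\big)_{i,j}\Big)\quad\text{over }u\in[0,1]^N\text{ with }\sum_iu_i\le m.
\end{equation}
\item Discard all $i$ with $\wh u_i\ge1/3$, and also the $2m$ indices in $[N]$ with the largest $\|\wt Y_i\|$. Let $\wh I$ be the remaining set, and put
\[
\wh\Sigma=\frac1N\sum_{i\in\wh I}\wt Y_i\wt Y_i^T,\qquad\wh H=\frac1{N^2}\sum_{i\in\wh I}\|\wt Y_i\|^2\wt Y_i\wt Y_i^T.
\]
\item Let $\wh P$ project onto the span of the eigenvectors of $\wh\Sigma^2-4\wh H$ with positive eigenvalues. Return $\wh S=\wh P\wh\Sigma\wh P$.
\end{enumerate}
Steps 1 and 2 follow the classical rounding of the vertex cover linear program. Step 3 takes the place of a nuclear norm penalty and has no tuning parameter. The estimator uses no information about $\Sigma$, $L$ or $\kappa_p$.

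\subsection{Main results}

Our first bound is deterministic. It reduces the error to quantities that involve only the clean vectors $X_i$.

\begin{theorem}\label{thm:det}
Let $\Pi$ project onto the span of $k$ leading eigenvectors of $\Sigma$, where $0\le k\le d$. Let $G\subseteq[N]$ satisfy $N-|G|+|J|\le m$. Let $R$ be the $(m+1)$-th largest of the norms $\|X_i\|$, $i\in G$, and set
\begin{align*}
\alpha&=\|\Sigma\Pi^\perp\|_F+\Big\|\Big(\frac1N\sum_{i\in G}X_iX_i^T-\Sigma\Big)\Pi\Big\|_F\\
&\qquad+\frac1N\Big(\sum_{i\in G}\|X_i\|^2\|\Pi X_i\|^2\Big)^{1/2}+\frac1N\Big(\sum_{i\ne j\in G}\ip{\Pi^\perp X_i}{X_j}^2\Big)^{1/2},\\
\omega&=\frac1N\,\Phi\Big(\big(\ip{X_i}{X_j}^2\mathbf 1\{i,j\in G\}\big)_{i,j}\Big)^{1/2}.
\end{align*}
Then $\|\wh S-\Sigma\|_F\le C\big(\alpha+\omega+\sqrt{k\wedge m}\,R^2/N\big)$.
\end{theorem}

From now on $t\ge1$ is an integer, $\bar\eps=m/N$ and $\ell=\log(e/\bar\eps)$.

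\begin{theorem}\label{thm:sg}
Assume that $Z$ is $L$-sub-Gaussian and that $m\ge\eps n+2t$. Then, with probability at least $1-5e^{-t}$,
\begin{equation}\label{eq:sg}
\|\wh S-\Sigma\|_F\le CL^2\Big[\m R_n(\Sigma)+\|\Sigma\|_F\sqrt{\frac tn}+\bar\eps\big(\Gamma\|\Sigma\|_F+\ell\|\Sigma\|\big)\Big],
\end{equation}
where
\[
\Gamma^2=1+\frac{\ell}{q\vee\log(\sr(\Sigma)/\ell^5)}.
\]
\end{theorem}

The running time is polynomial in $d$ and $n^q$; see Section \ref{sec:alg}. The two extreme choices of $q$ give the following statement.

\begin{corollary}\label{cor:sg}
Assume that $Z$ is $L$-sub-Gaussian, and take $m=\lceil\eps n\rceil+2t\le N/6$. Each of the following bounds holds with probability at least $1-5e^{-t}$.
\begin{enumerate}
\item If $q=m\wedge\lceil\ell\rceil$, then $\|\wh S-\Sigma\|_F\le CL^2\m E(\Sigma)$.
\item If $q=2$ and $\sr(\Sigma)\ge\eps^{-a}$ for some $a>0$, then $\|\wh S-\Sigma\|_F\le C(a)L^2\m E(\Sigma)$.
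\item If $q=2$, then always $\|\wh S-\Sigma\|_F\le CL^2\big[\m E(\Sigma)+\eps\sqrt{\log(1/\eps)}\,\|\Sigma\|_F\big]$.
\end{enumerate}
\end{corollary}

\begin{remark}
We compare the polynomial-time bounds with \eqref{eq:mw}, taking $t\asymp\log n$.
\begin{enumerate}
\item By \eqref{eq:R}, $\m R_n^2(\Sigma)+\|\Sigma\|_F^2t/n$ is at most a constant times the infimum in \eqref{eq:mw}. It can be much smaller. If $\Sigma$ has one eigenvalue equal to 1 and $k$ eigenvalues equal to $k^{-1/2}$, and $\log n\le k\le n^{2/3}$, the two quantities are of order $k/n$ and $k^{3/2}/n$.
\item The factor $\rk(\Sigma)+\log n$ multiplying $\eps\|\Sigma\|$ becomes $\Gamma\sqrt{\sr(\Sigma)}+\log(1/\eps)$. For $\Sigma=I_d$ and $\eps\ge1/d$, the contamination term drops from $\eps(d+\log n)$ to $\eps\sqrt d$.
\item Soft thresholding of an estimator that is optimal in the operator norm gives the squared error bound $C\sum_j\lambda_j^2\wedge\Delta^2$, where $\Delta=\|\Sigma\|(\sqrt{(\rk(\Sigma)+t)/n}+\eps\log(1/\eps))$. Up to constants, part 3 of the corollary is never worse than this.
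\end{enumerate}
One feature of the result of \citet{mw} is not retained. Their approximation error has the factor $1+\delta$, whereas all our bounds are up to constants.
\end{remark}

\subsection{Lower bounds}

The next theorem shows that \eqref{eq:rate} is the minimax error for every bound on the spectrum.

\begin{theorem}\label{thm:lower}
There are absolute constants $L_0,c>0$ with the following property. Let $\Lambda$ be a positive semidefinite $d\times d$ matrix, $1\le t\le n$ and $\eps\le1/4$. For every estimator $\wt S$ there are an $L_0$-sub-Gaussian law with $\lambda_j(\Sigma)\le\lambda_j(\Lambda)$ for all $j$, and a corruption of at most $\eps n$ points, such that $\|\wt S-\Sigma\|_F\ge c\,\m E(\Lambda)$ with probability at least $ce^{-t}$.
\end{theorem}

It is natural to hope that $\m E(\Sigma)$ is always attainable in polynomial time. We disprove this in the statistical query model \citep{fgrvx}. In that model an algorithm accesses a law $P$ only through the oracle $\mathrm{VSTAT}(n)$, which plays the role of $n$ observations. Given $w:\R^d\to[0,1]$ with mean $p=\E_Pw$, the oracle returns any number within $n^{-1}\vee\sqrt{p(1-p)/n}$ of $p$.

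\begin{theorem}\label{thm:sq}
Let $0<\eps<1$, $d\ge2\vee\log^2(1/\eps)$, $n\le d/\eps^2$ and $\Gamma_0\ge1$. Suppose that
\[
D:=\Big\lfloor\frac{\log(1/\eps)}{6\log d}\Big\rfloor\ge10^4\,\Gamma_0^2\vee\log_2(8d).
\]
Consider all laws $(1-\eps)P+\eps Q$, where $Q$ is arbitrary and $P$ is centered and $L_0$-sub-Gaussian with covariance matrix $I/2\preceq\Sigma\preceq I$. Suppose that an algorithm with access to $\mathrm{VSTAT}(n)$ for any such law returns $\wt S$ with $\|\wt S-\Sigma\|_F\le\Gamma_0\eps\sqrt d/2$, with probability at least $2/3$. Then it makes at least $\frac13\exp(cD^2/\Gamma_0^2)$ queries.
\end{theorem}

\begin{remark}
Take $n=\lfloor d/\eps^2\rfloor$ and $d=\lceil\log^2(1/\eps)\rceil$, with $\eps$ small. The minimax error is then of order $\eps\sqrt d$, and $\ell\asymp\log n$. By Theorem \ref{thm:sg}, an error of order $\Gamma_0\eps\sqrt d$ is reached in time $n^{O(1+\ell/\Gamma_0^2)}$. By Theorem \ref{thm:sq}, for $\Gamma_0^2\le c\ell/\log\ell$ it requires $n^{\Omega(\ell/(\Gamma_0\log\ell)^2)}$ queries. The two exponents agree up to a factor $\log^2\ell$ along this trade-off. In particular, polynomially many queries force $\Gamma_0\gtrsim\sqrt\ell/\log\ell$.

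More generally, for nearly isotropic $\Sigma$ and $n\asymp d/\eps^2$, the minimax error is attainable in polynomial time if $\log d\gtrsim\ell$. It is not attainable with polynomially many queries if $2\log\ell\le\log d\ll\sqrt\ell$. We have not located the transition between these two ranges.
\end{remark}

\section{The case of heavy-tailed data}\label{sec:heavy}

We now assume only that $\kappa_p<\infty$ for some $p\ge4$, and we still allow adversarial contamination. The estimator is unchanged. In particular, it does not depend on $p$, and one may take $q=2$.

\begin{theorem}\label{thm:heavy}
Let $p\ge4$, $m\ge\eps n+2t$ and $0\le k\le d$. With probability at least $1-3e^{-t}$,
\begin{multline*}
\|\wh S-\Sigma\|_F\le C\kappa_4^2\Big[\sum_{j>k}\lambda_j^2+\frac{\tr\Sigma}n\sum_{j\le k}\lambda_j+\frac{(\tr\Sigma)^2}{n}\Big(1\wedge\frac km\Big)+\|\Sigma\|_F^2\frac tn\Big]^{1/2}\\
+C\kappa_p^2\|\Sigma\|_F\,\bar\eps^{\,1-2/p}.
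\end{multline*}
In particular, for $m=\lceil\eps n\rceil+2t$, the better of the choices $k=0$ and $k=d$ gives
\begin{equation}\label{eq:heavy}
\|\wh S-\Sigma\|_F\le C\kappa_p^2\Big[\Big(\frac{\tr\Sigma}{\sqrt n}\wedge\|\Sigma\|_F\Big)+\|\Sigma\|_F\Big(\sqrt{\frac tn}+\eps^{1-2/p}\Big)\Big].
\end{equation}
\end{theorem}

\begin{proposition}\label{prop:lowerheavy}
Theorem \ref{thm:lower} holds with $\m E(\Lambda)+\eps^{1-2/p}\|\Lambda\|_F$ in place of $\m E(\Lambda)$ if the sub-Gaussian condition is replaced by $\kappa_p\le C\sqrt p$.
\end{proposition}

\begin{remark}
\begin{enumerate}
\item We have $\m R_n(\Lambda)\asymp(\tr\Lambda/\sqrt n)\wedge\|\Lambda\|_F$ if $\Lambda$ is a multiple of a projector. The same holds if $\rank(\Lambda)\le n$, because $\lambda(\lambda\wedge\tau)\ge\lambda\tau-\tau^2/4$. For all these spectra, \eqref{eq:heavy} is minimax optimal up to a factor depending on $p$. For other spectra we do not know whether the term containing $k/m$ can be removed. If $m\ge\rk(\Sigma)$, that term is at most $k\|\Sigma\|^2\rk(\Sigma)/n$, as in \eqref{eq:mw}.
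\item For $\eps=0$ and $t\asymp\log n$, the square of \eqref{eq:heavy} is at most of order $\|\Sigma\|^2\rk(\Sigma)(\rk(\Sigma)+\log n)/n$. The heavy-tailed bound of \citet{mw} is of order $\|\Sigma\|^2\rk(\Sigma)(\rank(\Sigma)\log n+\rk(\Sigma)\log^3n)/n$.
\end{enumerate}
\end{remark}

\section{Numerical algorithm}\label{sec:alg}

The value $\Phi(V)$ is given by a semidefinite program with $O(N^q)$ variables and constraints. This program is strictly feasible: take $\pi$ uniform and all diagonal entries slightly below $m/N$. By duality, \eqref{eq:prog} is a single semidefinite program of size $O(N^q)$. Steps 2 and 3 require one sort and one eigendecomposition. So $\wh S$ is computable in time polynomial in $d$, $n^q$ and the bit length of the input.

The parameter $m$ requires an upper bound on $\eps$. Like the estimator of \citet{mw}, ours can instead adapt to $\eps$ when the scale of $\Sigma$ and the constant $L$ are known. We use the selection rule of \citet{gl}. Let $\wh S_m$ be the estimator with parameter $m$, where $m$ runs over the powers of 2 in $[2,N/6]$. Write the right-hand side of \eqref{eq:sg} as $a+b_0(m)$, where $a$ collects the first two terms. Let $b\ge b_0$ be any known nondecreasing function. For example, $b(m)=CL^2\|\Sigma\|\bar\eps(\sqrt{\rk(\Sigma)\ell}+\ell)$ uses the same information as the tuning in \citet{mw}. Choose $\wh m$ to minimize $B(m)+b(m)$, where
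\[
B(m)=\max_{m'\ge m}\big(\|\wh S_m-\wh S_{m'}\|_F-2b(m')\big)_+ .
\]

\begin{proposition}
Let $Z$ be $L$-sub-Gaussian, and let $m_*$ be the smallest value of $m$ on this grid with $m_*\ge\eps n+2t$. With probability at least $1-5e^{-t}\log_2n$, we have $\|\wh S_{\wh m}-\Sigma\|_F\le3a+4b(m_*)$.
\end{proposition}

\begin{proof}
With this probability, $\|\wh S_m-\Sigma\|_F\le a+b(m)$ for all $m\ge m_*$ on the grid. Then $B(m_*)\le2a$, so $B(\wh m)+b(\wh m)\le2a+b(m_*)$. If $\wh m\ge m_*$, the error is at most $a+b(\wh m)$. Otherwise it is at most $B(\wh m)+2b(m_*)+a+b(m_*)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Abdalla and Zhivotovskiy(2022)]{az} Abdalla, P. and N. Zhivotovskiy (2022). Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails. arXiv:2205.08494.
\bibitem[Boucheron et al.(2013)]{blm} Boucheron, S., G. Lugosi and P. Massart (2013). \emph{Concentration Inequalities}. Oxford University Press.
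\bibitem[Chen et al.(2018)]{cgr} Chen, M., C. Gao and Z. Ren (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. \emph{Ann. Statist.} 46.
\bibitem[Depersin and Lecu\'e(2022)]{dl} Depersin, J. and G. Lecu\'e (2022). Robust sub-Gaussian estimation of a mean vector in nearly linear time. \emph{Ann. Statist.} 50.
\bibitem[Diakonikolas et al.(2017)]{dks} Diakonikolas, I., D. Kane and A. Stewart (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. \emph{FOCS}.
\bibitem[Diakonikolas et al.(2019)]{dkklms} Diakonikolas, I., G. Kamath, D. Kane, J. Li, A. Moitra and A. Stewart (2019). Robust estimators in high dimensions without the computational intractability. \emph{SIAM J. Comput.} 48.
\bibitem[Diakonikolas et al.(2020)]{dkp} Diakonikolas, I., D. Kane and A. Pensia (2020). Outlier robust mean estimation with subgaussian rates via stability. \emph{NeurIPS}.
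\bibitem[Diakonikolas et al.(2024a)]{dhpta} Diakonikolas, I., S. Hopkins, A. Pensia and S. Tiegel (2024a). SoS certifiability of subgaussian distributions and its algorithmic applications. arXiv:2410.21194.
\bibitem[Diakonikolas et al.(2024b)]{dhptb} Diakonikolas, I., S. Hopkins, A. Pensia and S. Tiegel (2024b). SoS certificates for sparse singular values and their applications. arXiv:2412.21203.
\bibitem[Duchi et al.(2025)]{dhk} Duchi, J., S. Haque and R. Kuditipudi (2025). A fast and slightly robust covariance estimator. arXiv:2502.20708.
\bibitem[Feldman et al.(2017)]{fgrvx} Feldman, V., E. Grigorescu, L. Reyzin, S. Vempala and Y. Xiao (2017). Statistical algorithms and a lower bound for detecting planted cliques. \emph{J. ACM} 64.
\bibitem[Goldenshluger and Lepski(2011)]{gl} Goldenshluger, A. and O. Lepski (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.} 39.
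\bibitem[Hopkins and Li(2019)]{hl} Hopkins, S. and J. Li (2019). How hard is robust mean estimation? \emph{COLT}.
\bibitem[Huber(1964)]{huber} Huber, P. (1964). Robust estimation of a location parameter. \emph{Ann. Math. Statist.} 35.
\bibitem[Janson and Ruci\'nski(2004)]{jr} Janson, S. and A. Ruci\'nski (2004). The deletion method for upper tail estimates. \emph{Combinatorica} 24.
\bibitem[Kothari et al.(2018)]{kss} Kothari, P., J. Steinhardt and D. Steurer (2018). Robust moment estimation and improved clustering via sum of squares. \emph{STOC}.
\bibitem[Lai et al.(2016)]{lrv} Lai, K., A. Rao and S. Vempala (2016). Agnostic estimation of mean and covariance. \emph{FOCS}.
\bibitem[Lugosi and Mendelson(2021)]{lm} Lugosi, G. and S. Mendelson (2021). Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Ann. Statist.} 49.
\bibitem[Minsker and Wang(2022)]{mw} Minsker, S. and L. Wang (2022). Robust estimation of covariance matrices: adversarial contamination and beyond. arXiv:2203.02880.
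\bibitem[Novikov(2025)]{novikov} Novikov, G. (2025). Nearly optimal robust covariance and scatter matrix estimation beyond Gaussians. arXiv:2502.06564.
\bibitem[Oliveira et al.(2023)]{oor} Oliveira, R., P. Orenstein and Z. Rico (2023). Trimmed sample means for robust uniform mean estimation and regression. arXiv:2302.06710.
\bibitem[Oliveira and Rico(2024)]{or} Oliveira, R. and Z. Rico (2024). Improved covariance estimation: optimal robustness and sub-Gaussian guarantees under heavy tails. \emph{Ann. Statist.} 52.
\bibitem[Ozminkowski et al.(2026)]{ojn} Ozminkowski, S., H. Jiang and M. Neykov (2026). Statistical guarantees for covariance estimation with adversarial corruption under constraints. arXiv:2610.10840.
\bibitem[Tropp(2016)]{tropp} Tropp, J. (2016). The expected norm of a sum of independent random matrices: an elementary approach. In \emph{High Dimensional Probability VII}.
\bibitem[van Handel(2025)]{vh} van Handel, R. (2025). On the subgaussian comparison theorem. arXiv:2512.18588.
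\bibitem[Vershynin(2018)]{versh} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\end{thebibliography}

\appendix
\begin{center}\large\textbf{Supplementary material}\end{center}

\section{Proofs of the upper bounds}

Throughout the proofs, $T=\tr\Sigma$, $T_k=\sum_{j\le k}\lambda_j$, $\phi=\|\Sigma\|_F$, $\sigma=\|\Sigma\|$ and $\rho=\sr(\Sigma)$.

\subsection{Technical tools}

We use the following known facts; see \citet{blm} and \citet{versh} for (F1)--(F4) and \citet{tropp} for (F5).
\begin{enumerate}
\item[(F1)] If $f$ is $K$-Lipschitz and $g$ is standard Gaussian, then $\mathbb P(f(g)\le\E f(g)-x)\le e^{-x^2/(2K^2)}$, $\mathrm{Var}f(g)\le K^2$, and $\|f(g)-\E f(g)\|_{L_s}\le CK\sqrt s$ for $s\ge1$.
\item[(F2)] If $U$ has independent standard Gaussian entries, then $\E\|AUB\|\le\|A\|_F\|B\|+\|A\|\|B\|_F$. For independent random signs, the same holds with an extra factor $\sqrt{\pi/2}$.
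\item[(F3)] Let $\gamma$ be the standard Gaussian measure on $\R$. A polynomial $P$ of degree at most $D$ satisfies $\|P\|_{L_4(\gamma)}\le3^{D/2}\|P\|_{L_2(\gamma)}$. If $h\in L_2(\gamma)$ has coefficients $\wh h_b$ in the orthonormal Hermite basis, and $z,z'$ are jointly Gaussian standard variables with correlation $x$, then $\E h(z)h(z')=\sum_b\wh h_b^2x^b$.
\item[(F4)] For a separable class of functions bounded by $Q$, with variances at most $v^2$, the supremum $W$ of the absolute deviations of the empirical means satisfies $W\le C(\E W+v\sqrt{t/N}+Qt/N)$ with probability at least $1-e^{-t}$.
\item[(F5)] For i.i.d.\ vectors $w_1,\dots,w_N\in\R^N$, we have $\E\|\sum_iw_iw_i^T\|\le C(N\|\E w_1w_1^T\|+\log N\cdot\E\max_i\|w_i\|^2)$.
\end{enumerate}

\begin{lemma}\label{lem:gram}
For any finite family of vectors $x_i$ and any projector $P$,
\[
\Big\|\sum_ix_ix_i^TP\Big\|_F\le\Big(\sum_i\|x_i\|^2\|Px_i\|^2\Big)^{1/2}+\Big(\sum_{i\ne j}\ip{x_i}{x_j}^2\Big)^{1/2}.
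\]
\end{lemma}

\begin{proof}
Write the claim as $a\le b+o$. We have $a^2=\sum_{i,j}\ip{x_i}{x_j}\ip{Px_i}{Px_j}$, and the diagonal terms sum to $b^2$. By Cauchy--Schwarz, the other terms sum to at most $o\,\|P\sum_ix_ix_i^TP\|_F\le oa$. Finally, $a^2\le b^2+oa$ implies $a\le b+o$.
\end{proof}

The next lemma is a form of the deletion method of \citet{jr}.

\begin{lemma}\label{lem:del}
For each $I\subseteq[N]$ with $1\le|I|\le2$, let $f_I\ge0$ be a function of $(X_i)_{i\in I}$. Suppose that $\sum_I\E f_I\le\nu$. With probability at least $1-e^{-t}$, there is a set $G$ with $N-|G|\le2t$ and $\sum_{I\subseteq G}f_I\le e\nu$.
\end{lemma}

\begin{proof}
Let $W$ be the sum of $f_{I_1}\cdots f_{I_t}$ over all sequences of pairwise disjoint sets. By independence, $\E W\le\nu^t$. If no suitable $G$ exists, then for any $I_1,\dots,I_{j-1}$ with $j\le t$, the sum of $f_{I_j}$ over the sets disjoint from them exceeds $e\nu$. Then $W>(e\nu)^t$, and Markov's inequality applies.
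\end{proof}

Moment matching by duality is a standard device in statistical query lower bounds. We use the following version in both the upper and the lower bounds.

\begin{lemma}\label{lem:match}
Let $f\in L_2(\gamma)$ be even. There is an even function $\psi$ with $\|\psi\|_\infty\le3^D(\sum_{b\le D}\wh f_b^2)^{1/2}$ such that $f-\psi$ is orthogonal to all polynomials of degree at most $D$.
\end{lemma}

\begin{proof}
For such a polynomial $P$, the inequality $\|P\|_{L_2}\le\|P\|_{L_1}^{1/3}\|P\|_{L_4}^{2/3}$ and (F3) give $\|P\|_{L_2}\le3^D\|P\|_{L_1}$. So the functional $P\mapsto\int fP\,d\gamma$ has norm at most $3^D(\sum_{b\le D}\wh f_b^2)^{1/2}$ with respect to the $L_1(\gamma)$ norm. Extend it by the Hahn--Banach theorem, represent it by $\psi\in L_\infty$, and replace $\psi$ by its even part.
\end{proof}

\begin{lemma}\label{lem:bilin}
Let $U,U'$ be independent $a\times d$ standard Gaussian matrices, and let $M=U\Sigma U'^T$. For every seminorm $F\le\|\cdot\|_F$ and every $s\ge1$,
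\[
\|F(M)\|_{L_s}\le\E F(M)+C\sqrt s\,(\phi+\sigma\sqrt{a+s}).
\]
\end{lemma}

\begin{proof}
Given $U'$, the function $U\mapsto F(M)$ has Lipschitz constant at most $\|\Sigma U'^T\|$. By (F1) and (F2), this constant has $L_s$ norm at most $C(\phi+\sigma\sqrt{a+s})$. The function $U'\mapsto\E_UF(M)$ has Lipschitz constant at most $\E\|U\Sigma\|\le\phi+\sigma\sqrt a$. Apply (F1) to each of the two functions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}

Let $G_0=\{i\in G:\wt Y_i=X_i\}$, so that $N-|G_0|\le m$. Put $\eta=\alpha+\omega+\sqrt{k\wedge m}\,R^2/N$.

\emph{Step 1: the retained points.} The indicator of $[N]\setminus G_0$ is feasible in \eqref{eq:prog}, with value at most $N^2\omega^2$. For $i,j\in\wh I$ we have $1-\wh u_i-\wh u_j\ge1/3$. So \eqref{eq:relax} gives
\begin{equation}\label{eq:cert}
\sum_{i\ne j\in S}\ip{\wt Y_i}{\wt Y_j}^2\le6N^2\omega^2\qquad\text{for all }S\subseteq\wh I\text{ with }|S|\le m.
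\end{equation}
At most $3m$ indices have $\wh u_i\ge1/3$, so $N-|\wh I|\le5m$. Now take $i\in\wh I$ together with the $2m$ indices discarded for their norms. At least $m+1$ of these $2m+1$ indices lie in $G_0$, and therefore $\|\wt Y_i\|\le R$.

Split $\wh I$ into $\m G=\wh I\cap G_0$ and $\m B=\wh I\setminus G_0$, so that $|\m B|\le m$. Write $\wh\Sigma=A+B$ accordingly. For a projector $P$, split $h(P):=\tr(P\wh H)=h_{\m G}(P)+h_{\m B}(P)$ in the same way. Lemma \ref{lem:gram} and \eqref{eq:cert} yield
\begin{equation}\label{eq:B}
\|BP\|_F\le h_{\m B}(P)^{1/2}+3\omega .
\end{equation}

\emph{Step 2: the leading directions.} Let $x=h_{\m B}(\Pi)^{1/2}$. Then $x^2\le mR^4/N^2$, and also
\[
x^2\le\frac{R^2}N\tr(\Pi B\Pi)\le\frac{\sqrt kR^2}N\|B\Pi\|_F\le\frac{\sqrt kR^2}N(x+3\omega).
\]
Hence $x\le\sqrt{k\wedge m}\,R^2/N+3\omega$. Moreover, $h_{\m G}(\Pi)\le\alpha^2$.

The set $G\setminus\m G$ can be split into six sets $S$ of size at most $m$. For each of them, Lemma \ref{lem:gram} and \eqref{eq:relax} give $N^{-1}\|\sum_{i\in S}X_iX_i^T\Pi\|_F\le\alpha+\omega$. Together with \eqref{eq:B}, this shows that
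\begin{equation}\label{eq:top}
h(\Pi)^{1/2}+\|(A-\Sigma)\Pi\|_F+\|(\wh\Sigma-\Sigma)\Pi\|_F\le C\eta .
\end{equation}

\emph{Step 3: the remaining directions.} Since $\Pi^\perp\Sigma\Pi=0$, every projector $P$ satisfies
\[
\Pi^\perp\wh\Sigma P=\Pi^\perp BP+\Pi^\perp(A-\Sigma)\Pi P+\Pi^\perp A\Pi^\perp P.
\]
Apply Lemma \ref{lem:gram} to the vectors $\Pi^\perp X_i$, $i\in\m G$, and use $\|P\Pi^\perp X_i\|\le\|PX_i\|+\|\Pi X_i\|$. This bounds the norm of the last term by $h_{\m G}(P)^{1/2}+2\alpha$. With \eqref{eq:B} and \eqref{eq:top}, we obtain
\begin{equation}\label{eq:bottom}
\|\Pi^\perp\wh\Sigma P\|_F^2\le\big(\sqrt{2h(P)}+C\eta\big)^2\le3h(P)+C\eta^2 .
\end{equation}

\emph{Step 4: the choice of $\wh P$.} The projector $\wh P$ maximizes $\tr(P(\wh\Sigma^2-4\wh H))=\|\wh\Sigma P\|_F^2-4h(P)$. Compare it with $\Pi$, using the identities
\[
\|\wh\Sigma\wh P\|_F^2=\|\Pi\wh\Sigma\wh P\|_F^2+\|\Pi^\perp\wh\Sigma\wh P\|_F^2,\qquad
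\|\wh\Sigma\Pi\|_F^2=\|\Pi\wh\Sigma\wh P\|_F^2+\|\Pi\wh\Sigma\wh P^\perp\|_F^2 .
\]
By \eqref{eq:top} and \eqref{eq:bottom}, the comparison gives
\[
4h(\wh P)+\|\Pi\wh\Sigma\wh P^\perp\|_F^2\le\|\Pi^\perp\wh\Sigma\wh P\|_F^2+4h(\Pi)\le3h(\wh P)+C\eta^2 .
\]
So $h(\wh P)$, $\|\Pi\wh\Sigma\wh P^\perp\|_F^2$ and $\|\Pi^\perp\wh\Sigma\wh P\|_F^2$ are all at most $C\eta^2$. It follows that each term on the right-hand side of
\[
E:=\wh\Sigma\wh P-\Sigma=\Pi(\wh\Sigma-\Sigma)-\Pi\wh\Sigma\wh P^\perp+\Pi^\perp\wh\Sigma\wh P-\Pi^\perp\Sigma
\]
has Frobenius norm at most $C\eta$. Finally, $\wh S-\Sigma=\wh PE-\wh P^\perp\Sigma$ and $\Sigma\wh P^\perp=-E\wh P^\perp$. Hence $\|\wh S-\Sigma\|_F\le2\|E\|_F\le C\eta$. \qed

\subsection{Proof of Theorem \ref{thm:heavy}}

We first construct a set $G$ for which $\alpha$ is small. It will be used for sub-Gaussian data as well.

\begin{lemma}\label{lem:G}
Fix $k$ and $p\ge4$. With probability at least $1-3e^{-t}$, there is a set $G$ with $N-|G|\le2t$ such that
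\begin{gather*}
\alpha\le C\kappa_4^2\Big(\|\Sigma\Pi^\perp\|_F+\sqrt{TT_k/N}+\phi\sqrt{t/N}\Big),\\
\sum_{i\in G}\|X_i\|^4\le C\kappa_4^4NT^2,\qquad\sum_{i\ne j\in G}|\ip{X_i}{X_j}|^p\le CN^2(2\kappa_p^2\phi)^p .
\end{gather*}
\end{lemma}

\begin{proof}
Expand in an eigenbasis of $\Sigma$ and use Minkowski's inequality. This gives
\[
\big\|\|X_1\|^2\big\|_{L_2}\le2\kappa_4^2T,\qquad\big\|\|\Pi X_1\|^2\big\|_{L_2}\le2\kappa_4^2T_k,\qquad\|X_1^T\Sigma X_1\|_{L_{p/2}}\le2\kappa_p^2\phi^2 .
\]
Conditioning on $X_1$, we deduce that $\E|\ip{X_1}{X_2}|^p\le(2\kappa_p^2\phi)^p$. We also have $\E\ip{\Pi^\perp X_1}{X_2}^2=\|\Sigma\Pi^\perp\|_F^2$. Consider the five sums
\[
\sum_i\|X_i\|^4,\quad\sum_i\|X_i\|^2\|\Pi X_i\|^2,\quad\sum_{i\ne j}\ip{\Pi^\perp X_i}{X_j}^2,\quad\sum_{i\ne j}\ip{X_i}{X_j}^4,\quad\sum_{i\ne j}|\ip{X_i}{X_j}|^p .
\]
Divide each nonzero sum by its expectation, add them, and apply Lemma \ref{lem:del}. We obtain a set $G$ on which each sum is at most $5e$ times its full expectation.

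It remains to bound the second term of $\alpha$. We use directional truncation, as in \citet{lm}. Put
\[
\xi_i=X_iX_i^T\Pi,\qquad\Delta=2\kappa_4^2\big(\sqrt{TT_k/N}+\phi\sqrt{t/N}\big),\qquad Q=N\Delta/t .
\]
For a matrix $A$ with $\|A\|_F\le1$, let $\zeta_i=\ip{\xi_i}A$. The second moment operator of $X_1X_1^T$ has Hilbert--Schmidt norm $(\E\ip{X_1}{X_2}^4)^{1/2}$. Hence $\E\zeta_i^2\le4\kappa_4^4\phi^2\le Q\Delta$.

Define $f_1(x)=(x\wedge Q)\vee(-Q)$ and $f_2(x)=(|x|-Q/2)_+\wedge(Q/2)$. Both functions are 1-Lipschitz, vanish at 0 and are bounded by $Q$. By symmetrization and contraction,
\[
\E\sup_A\Big|\frac1N\sum_if_l(\zeta_i)-\E f_l(\zeta_1)\Big|\le C\Big(\frac{\E\|\xi_1\|_F^2}N\Big)^{1/2}\le C\Delta,\qquad l=1,2.
\]
By (F4), both suprema are at most $C\Delta$ with probability at least $1-2e^{-t}$. Note that $|f_1(x)-x|\le x^2/Q$ and $f_2(x)\le x^2/Q$. So on this event, for every $A$,
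\[
\Big|\frac1N\sum_{i\le N}f_1(\zeta_i)-\E\zeta_1\Big|\le C\Delta,\qquad\#\{i:|\zeta_i|>Q\}\le\frac2Q\sum_if_2(\zeta_i)\le Ct.
\]
Restricting the first average to $G$ changes it by at most $2tQ/N=2\Delta$.

Let $S_\pm=\{i\in G:\pm\zeta_i>Q\}$. Then $\sum_{i\in G}|\zeta_i-f_1(\zeta_i)|\le\|\sum_{S_+}\xi_i\|_F+\|\sum_{S_-}\xi_i\|_F$. By Cauchy--Schwarz,
\[
\sum_{i\ne j\in S_\pm}\ip{X_i}{X_j}^2\le|S_\pm|\Big(\sum_{i\ne j\in G}\ip{X_i}{X_j}^4\Big)^{1/2}\le CtN\kappa_4^4\phi^2 .
\]
Lemma \ref{lem:gram} now gives $\|\sum_{S_\pm}\xi_i\|_F\le CN\Delta$. Thus $|N^{-1}\sum_{i\in G}\zeta_i-\E\zeta_1|\le C\Delta$ for every $A$, which is the required bound.
\end{proof}

Apply Theorem \ref{thm:det} with this set $G$. For $\Theta\in\m T$, H\"older's inequality, $\Theta_{ij}\le1$ and \eqref{eq:relax} give
\[
\sum_{i\ne j\in G}\Theta_{ij}\ip{X_i}{X_j}^2\le(m^2)^{1-2/p}\Big(\sum_{i\ne j\in G}|\ip{X_i}{X_j}|^p\Big)^{2/p}.
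\]
Hence $\omega\le C\kappa_p^2\phi\,\bar\eps^{\,1-2/p}$. Moreover, $mR^4\le\sum_{i\in G}\|X_i\|^4\le C\kappa_4^4NT^2$. These bounds prove the first claim. For \eqref{eq:heavy}, use $\bar\eps\le C(\eps+t/n)$ and $(t/n)^{1-2/p}\le\sqrt{t/n}$. \qed

\subsection{Proof of Theorem \ref{thm:sg}}

Let $k$ be the number of eigenvalues larger than $T/n$, and take $G$ from Lemma \ref{lem:G} with $p=4$. By \eqref{eq:R},
\[
\alpha\le CL^2\big(\m R_n(\Sigma)+\phi\sqrt{t/n}\big).
\]
Proposition \ref{prop:vh} and (F1) give $\|\|X_1\|\|_{L_s}\le CL(\sqrt T+\sqrt{s\sigma})$. Taking $s=\ell+2$, we see that $\|X_1\|^2>CL^2(T+\ell\sigma)$ with probability at most $e^{-3}m/N$. The probability that $m$ of the vectors exceed this level is at most $\binom Nm(e^{-3}m/N)^m\le e^{-t}$. Outside this event, since $kT/n\le T_k$,
\[
\sqrt{k\wedge m}\,R^2/N\le CL^2\big(\sqrt k\,T/n+\bar\eps\ell\sigma\big)\le CL^2\big(\m R_n(\Sigma)+\bar\eps\ell\sigma\big).
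\]
It remains to bound $\omega$.

\emph{Step 1: reduction to Gaussian vectors.} As in \citet{dhpta}, we transfer a certificate from the Gaussian case by a comparison theorem. For an $N\times N$ matrix $M$, let $F(M)=\Phi((M_{ij}^2))^{1/2}$. This is a seminorm that ignores the diagonal. It is nondecreasing in each $|M_{ij}|$, and $F\le\|\cdot\|_F$. Clearly $N\omega\le F(O)$, where $O_{ij}=\ip{X_i}{X_j}$.

Let $\delta_i$ be independent Bernoulli$(1/2)$ variables, and let $(X_j')$ be an independent copy of the sample. For $i\ne j$ we have $O_{ij}=4\E_\delta[\delta_i(1-\delta_j)]O_{ij}$. For fixed $\delta$, the matrices $(\delta_i(1-\delta_j)O_{ij})$ and $(\delta_i(1-\delta_j)\ip{X_i}{X_j'})$ have the same law. Jensen's inequality and monotonicity therefore give $\|F(O)\|_{L_t}\le4\|F((\ip{X_i}{X_j'}))\|_{L_t}$.

The function $F((\ip{X_i}{X_j'}))^t$ is convex in each of its $2N$ vector arguments. By Proposition \ref{prop:vh}, we may replace them one at a time by Gaussian vectors. Thus $\|F(O)\|_{L_t}\le CL^2\|F(M)\|_{L_t}$, where $M_{ij}=g_i^T\Sigma g_j'$ and all $g_i,g_j'$ are independent standard Gaussian vectors. By Lemma \ref{lem:bilin} and Markov's inequality, with probability at least $1-e^{-t}$,
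\[
\omega\le CL^2\big(\E F(M)/N+\phi\sqrt{t/N}\big).
\]
So it suffices to prove that
\begin{equation}\label{eq:goal}
\E F(M)^2\le Cm^2(\Gamma^2\phi^2+\ell^2\sigma^2)+CN^2\m R_n^2(\Sigma).
\end{equation}

\emph{Step 2: the bound from $q$-subsets.} Let $M_I$ be the principal submatrix of $M$ indexed by $I$, and let $s=q\ell$. By \eqref{eq:T} and Jensen's inequality,
\[
F(M)^2\le\frac{2m^2}{q^2}\max_\pi\sum_I\pi_I\|M_I\|_F^2\le\frac{2m^2}{q^2}\Big(\binom mq^{-1}\sum_I\|M_I\|_F^{2s}\Big)^{1/s}.
\]
We have $\binom Nq/\binom mq\le(eN/m)^q=e^s$ and $\E\|M_I\|_F\le q\phi$. Lemma \ref{lem:bilin} gives $\|\|M_I\|_F\|_{L_{2s}}\le C(q\phi+\sqrt{q\ell}\,\phi+q\ell\sigma)$. Therefore
\[
\E F(M)^2\le Cm^2\big((1+\ell/q)\phi^2+\ell^2\sigma^2\big).
\]
This proves \eqref{eq:goal} if $\log(\rho/\ell^5)\le q\vee10$.

\emph{Step 3: the bound from positive semidefiniteness.} We may now assume that $\rho\ge e^{10}\ell^5$. Let $D=\lceil8\ell/\log\rho\rceil$, so that $16D\le144\ell\le\sqrt\rho$.

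Let $f(z)=(z^2-24D)_+$. By Cauchy--Schwarz, $\|f\|_{L_2(\gamma)}\le4e^{-3D}\le3^{-D}$. Lemma \ref{lem:match} gives $\psi$ with $|\psi|\le1$ such that $h=f-\psi$ satisfies $\wh h_b=0$ for all $b\le D$. Moreover,
\[
z^2\le25D+h(z),\qquad|h(z)|\le z^2+1,\qquad\|h\|_{L_2(\gamma)}\le2 .
\]
Put $v_j=\|\Sigma g_j'\|$ and $\Psi_{ij}=v_j^2h(M_{ij}/v_j)$. Every $\Theta\in\m T$ is positive semidefinite with trace at most $m$, so
\begin{equation}\label{eq:split}
\sum_{i\ne j}\Theta_{ij}M_{ij}^2\le25D\sum_{i,j}\Theta_{ij}v_j^2+m\|\Psi\| .
\end{equation}
By H\"older's inequality and \eqref{eq:relax}, $\sum_{i,j}\Theta_{ij}v_j^2\le m^2(m^{-2}N\sum_jv_j^{2\ell})^{1/\ell}$. By (F1), the expectation of this bound is at most $Cm^2(\phi^2+\ell\sigma^2)\le Cm^2\phi^2$.

To bound $\|\Psi\|$, condition on $(g_j')$. The rows $\Psi_i$ are then i.i.d., and each $M_{ij}/v_j$ is standard Gaussian. Let $x_{jl}=\ip{\Sigma g_j'}{\Sigma g_l'}/(v_jv_l)$. By (F3), the conditional second moment matrix $\m C$ of a row satisfies
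\[
|\m C_{jl}|=v_j^2v_l^2\Big|\sum_{b>D}\wh h_b^2x_{jl}^b\Big|\le4v_j^2v_l^2|x_{jl}|^D .
\]
Given $g_2'$, the variable $v_1x_{12}$ is centered Gaussian with variance at most $\sigma^2$. By (F1), $\E v_1\ge(\phi^2-\sigma^2)^{1/2}\ge3\phi/4$, and so $\mathbb P(v_1\le\phi/2)\le e^{-\rho/32}$. Consequently,
\[
\E x_{12}^{4D}\le e^{-\rho/32}+(16D/\rho)^{2D}\le e^{-\rho/32}+\rho^{-D}\le2e^{-8\ell}.
\]
Bound the diagonal part of $\m C$ by its largest entry, and the off-diagonal part by its Frobenius norm. This gives
\[
\E\|\m C\|\le4\E\max_jv_j^4+CN\phi^4(\E x_{12}^{4D})^{1/4}\le C\phi^4(\log^2N+m^2/N).
\]
Next, $|\Psi_{ij}|\le M_{ij}^2+v_j^2$, so $\|\Psi_{ij}\|_{L_{2s}}\le Cs^2\phi^2$ for all $s\ge1$. Taking $s=\log N$, we get
\[
\E\max_i\|\Psi_i\|^2\le\sum_j\E\max_i\Psi_{ij}^2\le CN\phi^4\log^4N .
\]
Now (F5) yields $\E\|\Psi\|^2\le C\phi^4(m^2+N\log^5N)$. Inserting these bounds into \eqref{eq:split} gives
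\[
\E F(M)^2\le C\phi^2\big(Dm^2+m\sqrt N\log^{5/2}N\big).
\]
If $m\ge N^{3/4}$, the last term in the parentheses is at most $Cm^2$. Otherwise $\log N\le4\ell$, and it is at most $C(m^2+N\ell^5)\le C(m^2+N(\rho\wedge N))$. By \eqref{eq:R}, $\phi^2N(\rho\wedge N)\le CN^2\m R_n^2(\Sigma)$. Since $D\le1+8\ell/\log(\rho/\ell^5)$, this proves \eqref{eq:goal} in the remaining case. \qed

\subsection{Proof of Corollary \ref{cor:sg}}

If $\eps n\le t$, the last term of \eqref{eq:sg} is at most $C\bar\eps\ell\phi\le C\phi\sqrt{t/n}$ for every $q$. Otherwise $\eps\le\bar\eps\le C\eps$ and $\ell\asymp\log(1/\eps)$. In part 1, either $\Gamma^2\le2$, or $q=m<\ell$ and then $\bar\eps\Gamma\le\sqrt{2m\ell}/N\le C/\sqrt n$. In part 2, $\log(\rho/\ell^5)\ge a(\ell-1)-5\log\ell$, so $\Gamma\le C(a)$. In part 3, $\Gamma^2\le1+\ell/2$. \qed

\section{Proofs of the lower bounds}

\subsection{Proofs of Theorem \ref{thm:lower} and Proposition \ref{prop:lowerheavy}}

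It suffices to obtain each term separately. We may assume that $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_d)\neq0$, and we now write $T=\tr\Lambda$. Below, $g$ is a standard Gaussian vector and $\xi$ is a scalar independent of $g$.

\emph{The terms involving $\eps$ and $t$.} These follow from standard two-point arguments. Suppose that two laws are within $\eps/2$ in total variation. By Markov's inequality, their samples can be coupled to differ in at most $\eps n$ points with probability at least $1/2$. On that event, the adversary can turn one sample into the other. So under one of the two laws, with probability at least $1/4$, the error is at least half the distance between the covariance matrices. We use the following pairs.
\begin{itemize}
\item Let $Z=\xi\Lambda^{1/2}g$, where $\xi$ is Bernoulli with parameter $1/2$ or $1/2+\eps/2$. This gives $\eps\|\Lambda\|_F$.
\item Let $Z=\sqrt{\lambda_1/2}\,\xi e_1$ with $\xi$ symmetric. Under the first law $\xi^2=1$. Under the second, $\xi^2=1+\log(1/\eps)$ with probability $\eps/2$, and $\xi^2=1$ otherwise. Here $\E e^{\xi^2}\le2e$ and $\E\xi^2\le2$. This gives $\eps\log(1/\eps)\lambda_1$.
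\item Let $Z=\xi\Lambda^{1/2}g/\sqrt2$. Under the first law $\xi^2=1$. Under the second, $\xi^2=1+\eps^{-2/p}$ with probability $\eps/2$, and $\xi^2=1$ otherwise. Here $\|\xi\|_{L_p}^2\le2$, so $\kappa_p\le\sqrt{2p}$. This gives $\eps^{1-2/p}\|\Lambda\|_F$.
\end{itemize}
The first two pairs are sub-Gaussian with an absolute constant.

Next, use the first pair with parameters $1/2$ and $1/2+\frac14\sqrt{t/n}$, and no corruption. The Kullback--Leibler divergence between the two samples is at most $t/4$. By the Bretagnolle--Huber inequality, every test errs with probability at least $e^{-t/4}/4$ under one of the laws. This gives $\|\Lambda\|_F\sqrt{t/n}$.

\emph{The term $\m R_n(\Lambda)$.} If $\lambda_1>T/3$, then $\m R_n(\Lambda)\le3\|\Lambda\|_F/\sqrt n$, which is already covered. Otherwise let $k$ be the smallest index with $\sum_{i\le k}\lambda_i\ge T/3$. Then $\sum_{j>k}\lambda_j\ge T/3$. Since $\lambda_i\wedge(T/n)$ is nonincreasing in $i$, we also have $\sum_{i\le k}\lambda_i(\lambda_i\wedge T/n)\ge\m R_n^2(\Lambda)/3$.

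We use Assouad's method. For $i\le k<j$, let $\theta_{ji}$ be independent random signs, and put
\[
a_i^2=1\wedge\frac T{n\lambda_i},\qquad b_j^2=\frac{\lambda_j}T,\qquad A_{ji}=\frac{\theta_{ji}a_ib_j}{24}.
\]
All other entries of $A$ are zero. Given $\theta$, let $Z=\frac12(I+A)\Lambda^{1/2}g$. Its covariance matrix has entries $\Sigma_{ji}=A_{ji}\lambda_i/4$ for $i\le k<j$.

We have $\|a\|_2^2\|b\|_\infty^2\le k\lambda_{k+1}/T\le1$ and $\|a\|_\infty\|b\|_2\le1$. So (F2) gives $\E\|A\|\le1/8$. Thus $\|A\|\le1$ with probability at least $7/8$, and in that case $\lambda_j(\Sigma)\le\lambda_j$ for all $j$.

Indices with $\lambda_j=0$ play no role and can be ignored. Given the first $k$ coordinates of $Z$, the remaining ones are independent Gaussian variables, and the $j$-th has mean $(AZ)_j$ and variance $\lambda_j/4$. So flipping one sign $\theta_{ji}$ changes the law of the sample by a divergence of $2na_i^2\lambda_i/(24^2T)\le1/8$. By Pinsker's inequality, the sign of $\wt S_{ji}$ differs from $\theta_{ji}$ with probability at least $3/8$.

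Let $\m L$ be the sum of $\Sigma_{ji}^2$ over the pairs $i\le k<j$ where the signs differ, and let $W$ be the sum over all such pairs. The number $W$ does not depend on $\theta$, and
\[
W=c\sum_{i\le k}\lambda_i\Big(\lambda_i\wedge\frac Tn\Big)\sum_{j>k}\frac{\lambda_j}T\ge c\,\m R_n^2(\Lambda).
\]
Since $\m L\le W$ and $\E\m L\ge3W/8$, we have $\m L\ge W/8$ with probability at least $1/4$. Moreover, $\|\wt S-\Sigma\|_F^2\ge\m L$. Hence for some $\theta$ with $\|A\|\le1$, the error is at least $c\,\m R_n(\Lambda)$ with probability at least $1/8$. \qed

\subsection{Proof of Theorem \ref{thm:sq}}

We use the hidden direction construction of \citet{dks}. The hypotheses imply that $\eps\le1/16$. With $\theta^2=\Gamma_0\sqrt d$, they also imply that $D\le\theta^2\le d$.

\emph{The hard instances.} Let $r(z)=e^{-\theta^2/2}\cosh(\theta z)$. This is the density, with respect to $\gamma$, of the equal mixture of two unit-variance Gaussian laws with means $\pm\theta$. The function $f=\eps(r-1)$ has Hermite coefficients $\eps\theta^b/\sqrt{b!}$ for even $b\ge2$, and its other coefficients vanish. Take $\psi$ from Lemma \ref{lem:match}, and let $h=f-\psi$. Since $\sum_{b\le D}x^b/b!\le(ex/D)^D$ for $x\ge D$,
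\begin{equation}\label{eq:psi}
\|\psi\|_\infty^2\le\eps^2(9e\theta^2/D)^D\le\eps^2d^{6D}\le\eps .
\end{equation}
Let $P_0$ be the standard Gaussian law on $\R^d$. For a unit vector $v$, let $P_v$ have density $1+h(\ip v\cdot)$ with respect to $P_0$. Then $P_v=(1-\eps)P+\eps Q$, where $P$ and $Q$ have densities $1-\psi(\ip v\cdot)/(1-\eps)$ and $r(\ip v\cdot)$.

The density of $P$ is even, integrates to 1, and takes values in $[1/2,3/2]$. Since $\int z^2\psi\,d\gamma=\int z^2f\,d\gamma=\eps\theta^2$, the covariance matrix of $P$ is
\[
\Sigma_v=I-\frac{\eps\theta^2}{1-\eps}vv^T .
\]
The bounds on the density show that $\Sigma_v\succeq I/2$ and that $P$ is sub-Gaussian with an absolute constant. So $P_0$ and all the $P_v$ are admissible inputs, and $\|\Sigma_v-I\|_F>\Gamma_0\eps\sqrt d$.

\emph{Correlations.} Let $v,v'$ be independent and uniform on the sphere, and let $x=\ip v{v'}$. By (F3), $\chi:=\E_{P_0}[h(\ip v\cdot)h(\ip{v'}\cdot)]$ satisfies
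\[
|\chi|\le\sum_{b>D}\wh h_b^2|x|^b\le2\eps^2\sum_{b>D}\frac{(\theta^2|x|)^b}{b!}+2\|\psi\|_\infty^2|x|^D .
\]
Set $a=D/(10^4\Gamma_0^2)\ge1$. We use $\|x\|_{L_s}\le\sqrt{s/d}$ for $s\ge2$, the bound $b!\ge(b/e)^b$, and \eqref{eq:psi}. They give
\[
\|\chi\|_{L_a}\le2\eps^2\sum_{b>D}\big(e\Gamma_0\sqrt{a/b}\big)^b+2\eps^2\big(9e\Gamma_0\sqrt{a/D}\big)^D\le4\eps^24^{-D}.
\]
Therefore $2n\|\chi\|_{L_a}\le8d\,4^{-D}\le2^{-D}$.

\emph{A single query.} Fix a query $w$, and let $p_0$ and $p_v$ be its means under $P_0$ and $P_v$. Let $\m V$ be the set of $v$ for which $p_0$ is not a valid answer under $P_v$, and let $\beta$ be its measure. If $p_0\in\{0,1\}$, then $\m V$ is empty, so assume that $0<p_0<1$. For $v\in\m V$,
\[
p_0(1-p_0)\le p_v(1-p_v)+|p_v-p_0|\le2n(p_v-p_0)^2 .
\]
We have $p_v-p_0=\E_{P_0}[(w-p_0)h(\ip v\cdot)]$ and $\mathrm{Var}_{P_0}(w)\le p_0(1-p_0)$. Multiply the first identity by the sign of $p_v-p_0$ and integrate over $\m V$. The Cauchy--Schwarz and H\"older inequalities then give
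\[
\frac{\beta^2}{2n}\le\E\big[\mathbf 1_{\m V}(v)\mathbf 1_{\m V}(v')|\chi|\big]\le\beta^{2-2/a}\|\chi\|_{L_a}.
\]
Hence $\beta\le\beta_0:=2^{-Da/2}$.

\emph{Conclusion.} Suppose that the algorithm makes at most $K$ queries, and let the oracle answer $p_0$ whenever this answer is valid. Under $P_0$, the output is within $\Gamma_0\eps\sqrt d/2$ of $I$ with probability at least $2/3$. Under $P_v$ with $v$ uniform, the run is identical except with probability at most $K\beta_0$. So the algorithm fails under $P_v$ with average probability at least $2/3-K\beta_0$. This must be at most $1/3$, and therefore $K\ge1/(3\beta_0)=\frac13\exp(cD^2/\Gamma_0^2)$. \qed

\end{document}
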